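\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Dense orbits on abelian varieties]{A short proof of the dense orbit
theorem for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a finitely generated monoid of dominant self-maps of an abelian
variety over an algebraically closed field of characteristic $0$. For
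commutative $S$, Ghioca and Scanlon showed that $S$ has a Zariski dense orbit
unless it fixes a non-constant rational function. We give a short proof, which
uses only textbook facts about algebraic groups and the $p$-adic logarithm.
The proof does not require $S$ to be commutative.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Medvedev and Scanlon \cite[Conjecture~7.14]{MS}, building on a conjecture of
Zhang \cite{Zhang}, predicted that invariant functions are the only obstruction
to dense orbits.

\begin{conjecture}
\label{conj}
Let $\varphi$ be a dominant rational self-map of an irreducible variety $X$
over an algebraically closed field $K$ of characteristic $0$. If every
$f\in K(X)$ with $f\circ\varphi=f$ is constant, then some point of $X(K)$ has a
Zariski dense forward orbit.
\end{conjecture}

Throughout, $K$ is algebraically closed of characteristic $0$. An
\emph{endomorphism} of an abelian variety is a regular self-map, which need not
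fix the origin. We write $\OO_\sigma(x)$ for the forward orbit of $x$ under a
map $\sigma$, and $\OO_S(x)$ for its orbit under a monoid $S$. Amerik and
Campana \cite{AC} settled Conjecture~\ref{conj} for uncountable $K$, so the
difficulty lies with fields such as $\Qbar$. For abelian varieties the
conjecture is a theorem of Ghioca and Scanlon \cite[Theorem~1.2]{GS}.

\begin{theorem}
\label{cyclic}
For a dominant endomorphism $\sigma$ of an abelian variety $A$ over $K$, the
following are equivalent:
\begin{enumerate}
\item $\OO_\sigma(x)$ is Zariski dense in $A$ for some $x\in A(K)$;
\item every $f\in K(A)$ with $f\circ\sigma=f$ is constant.
\end{enumerate}
\end{theorem}

Their main result \cite[Theorem~1.3]{GS} is the commutative case of the next
statement.

\begin{theorem}
\label{general}
Let $S$ be a finitely generated monoid of dominant endomorphisms of an abelian
variety $A$ over $K$. Then exactly one of the following holds:
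\begin{enumerate}
\item $\OO_S(x)$ is Zariski dense in $A$ for some $x\in A(K)$;
\item some non-constant $f\in K(A)$ satisfies $f\circ\sigma=f$ for all
$\sigma\in S$.
\end{enumerate}
\end{theorem}

The introduction of \cite{GS} asks which restrictions on $S$ are needed, and
Theorem~\ref{general} shows that commutativity is not one of them. We use finite
generation only to define all of $S$ over one finitely generated field. Thus
the proof also covers every monoid of isogenies.

The proof in \cite{GS} passes to suitable submonoids, triangularizes their
linear parts, and splits $A$ into a unipotent part and a complement. It
constructs a point on each part, using the Hilbertianity of torsion fields for
the first, and controls the orbit closure by Faltings' theorem (the
Mordell--Lang conjecture). Ghioca and Satriano \cite{GSat} extended
Theorem~\ref{cyclic} to semiabelian varieties, again through Mordell--Lang. The
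closest earlier work is that of Xie \cite[Theorem~1.14]{Xie}, who proved a
strengthening of Theorem~\ref{cyclic} without Faltings' theorem; see also
\cite{JSXZ}. He uses the adelic topology developed in his paper and the
structure of invariant subvarieties, treating isogenies first and then reducing
to them by a quotient. These later proofs concern a single map. For monoids we
know of no proof other than the original one.

Our strategy is to choose the point first, without regard to the dynamics. We
take $x$ such that two endomorphisms defined over a given finitely generated
field are equal as soon as they agree at $x$ (Lemma~\ref{point}). If the orbit
of $x$ is not dense, consider a component $Y$ of its closure. The maps
preserving $Y$ act through a finite group on the quotient of $Y$ by its
stabilizer (Lemma~\ref{finite}). By the choice of $x$, the resulting
coincidences along one orbit are identities between maps on all of $A$, and
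these identities produce an invariant function. No decomposition of $A$, study
of eigenvalues, or separate treatment of translations is needed.

The statements of these two lemmas are essentially known, and the
simplification lies in combining them in this way. We prove both in full, so
none of the results named in this paragraph is used. Lemma~\ref{point} is a
form of N\'eron's specialization theorem \cite{Neron} and is close to
\cite[Lemma~5.5]{GS}. The idea of finding an algebraic point in a suitable
$p$-adic open set appears in \cite{ABR} and \cite{Xie}. Lemma~\ref{finite} can
be deduced from the theorems of Ueno \cite{Ueno} and Kobayashi--Ochiai
\cite{KO} on varieties of general type; for a single map, see \cite{PR} and
\cite[Theorem~1.2]{KR}. Our direct proof uses the jet method of Pillay and
Ziegler \cite{PZ,Pillay} (compare the Gauss maps in \cite{Abr}), and ends with
an argument going back to Matsumura \cite{Mat}.

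Section~\ref{monoids} contains a lemma on monoids acting on finite sets, and
Section~\ref{abelian} lists the standard facts that we use.
Section~\ref{reductions} deals with invariant functions, and
Section~\ref{auxiliary} proves the two main lemmas. We deduce
Theorem~\ref{cyclic} in Section~\ref{cyclic section} and Theorem~\ref{general}
in Section~\ref{general section}. The first deduction is included only to show
the idea in its simplest form; the second does not depend on it.

\section{A general result regarding monoids}
\label{monoids}

The following lemma takes the place of the fact that a self-map of a finite set
has a periodic point.

\begin{lemma}
\label{monoid lemma}
Let a monoid $S$ act on a nonempty finite set $\cC$. Then there are $c\in\cC$,
$\rho\in S$ and a finite set $\Lambda\subseteq S$ such that for every
$\sigma\in S$, some $\lambda\in\Lambda$ satisfies $\rho\sigma\lambda(c)=c$.
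\end{lemma}

\begin{proof}
Replace $\cC$ by a minimal nonempty $S$-stable subset, so that every orbit is
all of $\cC$. Choose $\rho\in S$ with $|\rho(\cC)|$ minimal, an element
$c\in\rho(\cC)$, and a finite set $\Lambda\subseteq S$ with $\Lambda c=\cC$.
For any $\sigma\in S$, the inclusion $\rho\sigma(\cC)\subseteq\rho(\cC)$ is an
equality by minimality. Hence $c\in\rho\sigma(\Lambda c)$.
\end{proof}

\section{Abelian varieties}
\label{abelian}

Let $A$ be an abelian variety over $K$, of dimension $d$. The theorems are
trivial for $d=0$, so we assume $d\ge1$. We write $\End(A)$ for the ring of
\emph{group} endomorphisms of $A$, and $T_b$ for translation by $b$. The first
two facts can be found in \cite{Milne} or \cite{Mumford}.

\begin{fact}
\label{rigidity}
Every endomorphism $\sigma$ of $A$ equals $T_b\circ\tau$, where $b=\sigma(0)$
and $\tau\in\End(A)$. It is dominant if and only if it is finite, and in that
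case $\sigma$ and $\tau$ are surjective and \'etale. The group $\End(A)$ is
finitely generated and acts faithfully on $\Lie(A)$.
\end{fact}

\begin{fact}[Poincar\'e reducibility]
\label{Poincare}
For every algebraic subgroup $H\subseteq A$, there is an isogeny from $A/H$
onto an abelian subvariety of $A$.
\end{fact}

Connected linear algebraic groups over $K$ are unirational
\cite[Theorem~18.2]{Borel}, and $A$ contains no rational curve
\cite[\S3]{Milne}. This gives the next fact.

\begin{fact}
\label{linear}
Every rational map from a connected linear algebraic group to $A$ is constant.
\end{fact}

Finally, we recall the $p$-adic logarithm \cite[Chapter~III, \S7.6]{Bourbaki}.

\begin{fact}
\label{log}
Let $\Q_p\subseteq F\subseteq L$ be finite extensions, let $B$ be an abelian
variety of dimension $d$ over $F$, and fix an $F$-basis of $\Lie(B)$. There is
a homomorphism $\log\colon B(L)\lra L^d$ which is a local homeomorphism at $0$
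and maps $B(F)$ into $F^d$. If $\phi$ is a group endomorphism of $B$ over $F$,
with differential $D\phi\in M_d(F)$, then $\log\circ\,\phi=D\phi\circ\log$.
\end{fact}

\section{Reductions}
\label{reductions}

In this section $S$ is any monoid of dominant endomorphisms of $A$. We first
dispose of the easy half of the theorems.

\begin{lemma}
\label{easy}
If some orbit $\OO_S(x)$ is Zariski dense, then every $S$-invariant $f\in K(A)$
is constant.
\end{lemma}

\begin{proof}
If $\sigma\in S$ and $f$ is regular at $\sigma(x)$, then $f=f\circ\sigma$ is
regular at $x$ and $f(\sigma(x))=f(x)$. So $f$ takes a single value on a dense
set.
\end{proof}

The other half reduces to a finiteness statement, by the usual argument with
symmetric functions (as in \cite[\S4]{GS}).

\begin{lemma}
\label{symmetric}
Suppose that $u\colon A\lra A$ is a non-constant morphism and that
$\{u\circ\sigma:\sigma\in S\}$ is finite. Then $S$ fixes a non-constant element
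of $K(A)$.
\end{lemma}

\begin{proof}
Let $h\in K(A)$ be the pullback under $u$ of a non-constant rational function
on $u(A)$. The set $\Phi=\{h\circ\sigma:\sigma\in S\}$ is finite. Each
$\sigma\in S$ acts injectively on $K(A)$ and maps $\Phi$ into itself, so it
permutes $\Phi$. The coefficients of $\prod_{f\in\Phi}(X-f)$ are therefore
$S$-invariant. They do not all lie in $K$, because the root $h$ does not.
\end{proof}

\section{Auxiliary results}
\label{auxiliary}

The first lemma contains all the arithmetic in the proof.

\begin{lemma}
\label{point}
Suppose that $A$ is defined over a finitely generated field $k\subseteq K$.
Then there is $x\in A(K)$ such that any two endomorphisms of $A$ which are
defined over $k$ and agree at $x$ are equal.
\end{lemma}

\begin{proof}
Fix a prime $p$. Since $\Q_p$ has infinite transcendence degree over $\Q$, we
can embed $k$ in $\Qbar_p$. Then $F=k\Q_p$ is finite over $\Q_p$. Put
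$\alpha=p^{1/N}$ and $L=F(\alpha)$, with $N$ so large that $[L:F]>d$. The field
$k(\alpha)$ spans $L$ over $\Q_p$, so it is dense in $L$.

Choose an \'etale $k$-morphism $t$ from a Zariski neighbourhood of $0\in A$ to
$\bA^d$. It identifies a $p$-adic neighbourhood of $0$ in $A(L)$ with an open
subset of $L^d$, and the points above $k(\alpha)^d$ are algebraic over $k$.
Hence the points algebraic over $k$ are dense near $0$ in $A(L)$. The set
\[
\Omega=\{v\in L^d : 1,v_1,\dots,v_d\text{ are linearly independent over }F\}
\]
is open, nonempty and stable under multiplication by $p$, so it meets every
neighbourhood of $0$. By Fact~\ref{log}, some $x\in A(L)$ which is algebraic
over $k$ has $\log x\in\Omega$.

Suppose that two endomorphisms defined over $k$ agree at $x$. Write their
difference as $T_b\circ\phi$, with $b\in A(k)$ and $\phi$ a group endomorphism
over $k$. Taking logarithms in $\phi(x)+b=0$ gives
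\[
D\phi\cdot\log x+\log b=0.
\]
The entries of $D\phi$ and $\log b$ lie in $F$, and $\log x\in\Omega$, so
$D\phi=0$. Thus $\phi=0$, and then $b=0$. Finally, a $k$-embedding of the
finite extension $k(x)$ into $K$ carries $x$ to a point of $A(K)$ with the same
property.
\end{proof}

The second lemma contains the geometry.

\begin{lemma}
\label{finite}
Let $Y\subsetneq A$ be an irreducible closed subvariety, and let $M$ be the
monoid of dominant endomorphisms $\sigma$ of $A$ with $\sigma(Y)=Y$. Then there
is a nonzero $\psi\in\End(A)$ such that $\{\psi\circ\sigma|_Y:\sigma\in M\}$ is
finite.
\end{lemma}

\begin{proof}
The stabilizer $H=\{a\in A:Y+a=Y\}$ is a proper algebraic subgroup of $A$. By
Fact~\ref{Poincare}, some nonzero $\psi\in\End(A)$ factors through $A/H$. If
$\sigma=T_b\circ\tau\in M$ and $a\in H$, then $Y+\tau(a)=\sigma(Y+a)=Y$. So
$\tau(H)\subseteq H$, and $\sigma$ descends to $A/H$. Passing to
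$Y/H\subseteq A/H$, it suffices to prove that \emph{if $H=0$, then $M$ induces
only finitely many maps on $Y$}. We do this by embedding $Y$ birationally in a
Grassmannian on which $M$ acts linearly.

\smallskip
\emph{The embedding.} Let $(R,\fm)$ be the local ring of $A$ at $0$, let
$V_n=R/\fm^n$, and let $U$ be the smooth locus of $Y$. For $y\in U$, let
$I_y\subseteq R$ be the ideal of the translate $Y-y$, and let $j_n(y)$ be its
image in $V_n$. Then $j_n$ is a morphism from $U$ to a Grassmannian of
subspaces of $V_n$. Indeed, if $\cI$ is the ideal of the diagonal in
$U\times U$, then pullback by $(y,z)\mapsto z-y$ gives a surjection
$V_n\otimes\OO_U\to \mathrm{pr}_{1*}(\OO_{U\times U}/\cI^n)$ of vector bundles
on $U$, whose kernel at $y$ is $j_n(y)$.

If $j_n(y)=j_n(y')$ for all $n$, then $I_y=I_{y'}$ by Krull's intersection
theorem. As $Y$ is irreducible, this gives $Y-y=Y-y'$, and so $y=y'$. Thus the
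decreasing closed sets $\{(y,y'):j_n(y)=j_n(y')\}$ of $U\times U$ intersect in
the diagonal. By noetherianity, $j=j_n$ is injective for some $n$. In
characteristic $0$ it follows that $j$ is birational onto the closure $W$ of
its image.

\smallskip
\emph{The linear action.} Consider the linear algebraic group
\[
G=\{g\in\GL(V_n):gW=W\}.
\]
Let $\sigma=T_b\circ\tau\in M$. Since $\tau$ is \'etale, $\tau^*$ is an
automorphism of $V_n$; call its inverse $g_\sigma$. For $y$ in the dense open
subset $U\cap\sigma^{-1}(U)$ of $Y$, the identity $\tau(Y-y)=Y-\sigma(y)$ gives
$\tau^*j(\sigma(y))\subseteq j(y)$. The two spaces have the same dimension, so
\begin{equation}
\label{equivariance}
j(\sigma(y))=g_\sigma\, j(y).
\end{equation}
Hence $g_\sigma W\subseteq W$, and by dimension $g_\sigma\in G$.

For general $w\in W$, the rule $g\mapsto j^{-1}(gw)$ is a rational map from the
identity component $G^0$ to $A$, defined at the identity. It is constant by
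Fact~\ref{linear}. So $G^0$ fixes a general point of $W$, and hence acts
trivially on $W$. By \eqref{equivariance} and the injectivity of $j$, the map
$\sigma|_Y$ depends only on the class of $g_\sigma$ in the finite group
$G/G^0$.
\end{proof}

\section{The cyclic case}
\label{cyclic section}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Lemma~\ref{easy} shows that (1) implies (2). For the converse, use
Fact~\ref{rigidity} to choose a finitely generated field $k\subseteq K$ over
which $A$, $\sigma$ and all elements of $\End(A)$ are defined. Take $x$ as in
Lemma~\ref{point}, and suppose that the Zariski closure $Z$ of $\OO_\sigma(x)$
is not $A$.

The map $\sigma$ is finite and $\sigma(Z)\subseteq Z$, so $\sigma$ maps each
irreducible component of $Z$ of maximal dimension onto such a component. One of
them, $Y$, therefore satisfies $\sigma^m(Y)=Y$ for some $m\ge1$. Like every
component of $Z$, it contains a point $\sigma^a(x)$ of the orbit. With $\psi$
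as in Lemma~\ref{finite}, the sequence $\psi\sigma^{mi+a}(x)$, for $i\ge0$,
takes finitely many values. Thus $\psi\sigma^r(x)=\psi\sigma^s(x)$ for some
$r<s$, and the choice of $x$ gives $\psi\sigma^r=\psi\sigma^s$. Hence
$\{\psi\sigma^n:n\ge0\}$ is finite, and (2) fails by Lemma~\ref{symmetric}.
\end{proof}

\section{The general case}
\label{general section}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{easy}, (1) and (2) cannot both hold. Choose a finitely generated
field $k\subseteq K$ over which $A$, the generators of $S$ and all elements of
$\End(A)$ are defined, and take $x$ as in Lemma~\ref{point}. We suppose that
the Zariski closure $Z$ of $\OO_S(x)$ is not $A$, and prove (2).

The elements of $S$ are finite maps sending $Z$ into itself, so $S$ acts on the
set of irreducible components of $Z$ of maximal dimension.
Lemma~\ref{monoid lemma} gives such a component $Y$, an element $\rho\in S$, a
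finite set $\Lambda\subseteq S$, and for each $\sigma\in S$ an element
$\lambda_\sigma\in\Lambda$ with
\[
\rho\sigma\lambda_\sigma(Y)=Y.
\]
The orbit is dense in $Z$, so $\theta(x)\in Y$ for some $\theta\in S$. Let
$\psi$ be given by Lemma~\ref{finite} for $Y$. Then the pair
\[
\bigl(\lambda_\sigma,\ \psi\rho\sigma\lambda_\sigma\theta(x)\bigr)
\in\Lambda\times A(K)
\]
takes finitely many values as $\sigma$ runs over $S$.

This pair determines the map $\psi\rho\sigma$. Indeed, suppose that $\sigma$
and $\sigma'$ give the same pair, with first entry $\lambda$. The endomorphisms
$\psi\rho\sigma\lambda\theta$ and $\psi\rho\sigma'\lambda\theta$ are defined
over $k$ and agree at $x$, so they are equal. Since $\lambda\theta$ is
surjective, $\psi\rho\sigma=\psi\rho\sigma'$.

Thus $\{\psi\rho\sigma:\sigma\in S\}$ is finite. The map $u=\psi\rho$ is
non-constant, because $\psi\ne0$ and $\rho$ is surjective. Now
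Lemma~\ref{symmetric} gives (2).
\end{proof}

\end{document}
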